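\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wk}{\mathrm{weak}}
\newcommand{\Mn}[1]{\|M\|_{#1\to #1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Optimal endpoint extrapolation from weighted BMO}
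\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted BMO, extrapolation, Banach function spaces, sharp maximal function, Calder\'on--Zygmund operators}
\subjclass[2020]{42B20, 42B25, 46E30}

\begin{document}

\begin{abstract}
We characterize by a pointwise inequality the sublinear operators that map weighted $L^\infty$ to weighted BMO for every $A_1$ weight, and we strengthen the endpoint extrapolation theorem of Nieraeth and Rey in three ways. No uniformity in the weight has to be assumed. The norm bound is improved, and for power growth we find the exact bound on rearrangement invariant spaces. On convex and concave Banach function spaces, a weak-type bound for the maximal operator is necessary and sufficient for weak-type extrapolation. We also compute the weighted BMO norm of the Riesz transforms up to dimensional constants.
\end{abstract}

\maketitle

\section{Introduction}

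Muckenhoupt and Wheeden \cite{MW} showed that the Hilbert transform satisfies
\begin{equation}\label{eq:hyp}
\inf_{c\in\R}\frac1{|Q|}\int_Q|Tf-c|\dd x\le C\inf_Q\sigma
\qquad\text{for all cubes $Q$ and all $|f|\le\sigma$}
\end{equation}
exactly when $\sigma\in A_1$. With $w=\sigma^{-1}$, this is an estimate from $L^\infty_w$ to a weighted BMO space. Harboure, Mac\'ias and Segovia \cite{HMS} discovered that these endpoint estimates imply all the $A_p$-weighted $L^p$ estimates, and quantitative versions were given in \cite{CPR,Ni19}.

Nieraeth and Rey \cite{NR} carried this over to Banach function spaces $X$. If \eqref{eq:hyp} holds for all $\sigma\in A_1$ with $C=\phi([\sigma]_{A_1})$ for an increasing function $\phi$, and the maximal operator $M$ is bounded on $X$ and on $X'$, then
\begin{equation}\label{eq:NR}
\|Tf\|_X\lesssim_d\Mn{X'}\,\phi(2\Mn{X})\,\|f\|_X .
\end{equation}
Lerner \cite{Le26} has since proved that the assumption on $X'$ is automatic when $X$ is $s$-concave for some $s<\infty$. To our knowledge, these two results together are the strongest extrapolation theorem from \eqref{eq:hyp} so far.

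In this paper we improve its hypothesis on $T$, its bound, and its hypothesis on $X$. Throughout, $T$ is a sublinear operator on $L^\infty_c$ such that the sets $\{|Tf|>t\}$, $t>0$, have finite measure. Some such normalization is needed, also for \eqref{eq:NR}, because \eqref{eq:hyp} does not see constants. Let $\Phi(t)\in[0,\infty]$ be the best constant in \eqref{eq:hyp} over all $\sigma$ with $[\sigma]_{A_1}\le t$, and put
\[
\Psi(t):=\inf_{s\ge t}\frac{\Phi(s)}{s}.
\]
Here is a short form of the main result.

\begin{TheoremLetter}\label{thm:A}
Suppose that \eqref{eq:hyp} holds for each $\sigma\in A_1$, with a constant that may depend on $\sigma$ in any way. Then $\Phi$ is finite, and for all $f\in L^\infty_c$
\begin{equation}\label{eq:ptw}
M^\sharp(Tf)\lesssim\Psi(c_dr')\,M_rf,\qquad 1<r<\infty .
\end{equation}
If $M$ is bounded on $X$ and $X'$, then
\begin{equation}\label{eq:general}
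\|Tf\|_X\lesssim_d\Mn{X'}\min\Big\{\Mn{X}\Psi(2\Mn{X}),\ \inf_{r>1}\Psi(c_dr')\|M_r\|_{X\to X}\Big\}\|f\|_X .
\end{equation}
If moreover $X$ is rearrangement invariant, then
\begin{equation}\label{eq:ri}
\|Tf\|_X\lesssim_d\Big(\Psi(c_d)\Mn{X'}+\Psi(c_d\Mn{X})\Big)\|f\|_X .
\end{equation}
\end{TheoremLetter}

The full statements are Theorems~\ref{thm:main} and~\ref{thm:ri}. Testing \eqref{eq:hyp} on $\sigma=M_rf$ gives \eqref{eq:ptw} with $\Phi$ in place of $\Psi$. We gain a factor $r'$, and after this gain nothing is lost: \eqref{eq:ptw} implies $\Phi(t)\lesssim t\Psi(c_dt)$. The gain comes from deleting $f$ on a tiny subset of $Q$, which allows the majorant $\sigma$ to dip there.

The first entry of the minimum in \eqref{eq:general} contains \eqref{eq:NR}. To see the improvement, let $\Phi(t)\le t^\alpha$ with $\alpha\ge1$. On rearrangement invariant spaces
\[
\Mn{X'}\Mn{X}^{\alpha}\qquad\text{is replaced by}\qquad\Mn{X'}+\Mn{X}^{\alpha-1}.
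\]
On $L^p$ this is $p+(p')^{\alpha-1}$ instead of $p(p')^\alpha$. For the Hilbert transform, where $\alpha=2$, it is the true order of the norm \cite{Bo}. In fact we find one operator that is extremal for every pair of rearrangement invariant spaces. On $L^p(v)$, the power of $[v]_{A_p}$ in the resulting mixed $A_p$--$A_\infty$ bound no longer depends on $\alpha$ (Corollary~\ref{cor:weighted}). For general $X$, some information beyond $\Mn{X}$ and $\Mn{X'}$ is needed to improve \eqref{eq:NR}, as Proposition~\ref{prop:sharp} shows.

Our second result reaches spaces on which $M$ is unbounded. Write $\|f\|_{X_\wk}:=\sup_{t>0}t\|\ind_{\{|f|>t\}}\|_X$.

\begin{TheoremLetter}\label{thm:B}
Let $X$ be $p$-convex and $s$-concave, $1<p\le s<\infty$. Every $T$ as in Theorem~\ref{thm:A} satisfies $\|Tf\|_{X_\wk}\lesssim\|f\|_{X_\wk}$ if and only if $M:X\to X_\wk$ is bounded.
\end{TheoremLetter}

See Theorem~\ref{thm:weak}. The condition on $X$ holds whenever the averaging operators over disjoint families of cubes are uniformly bounded on $X$ \cite[Theorem~B]{Ni24}. Gon\c calves, Oikari and Roberts \cite{GOR} recently found a convex and concave space with this property on which $M$ is unbounded. So Theorem~\ref{thm:B} covers spaces that \cite{NR} and \cite{Le26} do not, and on such spaces a strong-type conclusion is false. Weak-type bounds for sparse operators were obtained in \cite[Theorem~F]{Ni24}, assuming a self-improved form of the averaging condition.

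Finally, we consider Calder\'on--Zygmund operators whose kernel has modulus of continuity $\Omega$. For an arbitrary weight $\sigma$ let
\[
\|T\|_\sigma:=\sup_{Q,\ |f|\le\sigma}\frac1{\sigma(Q)}\int_Q|Tf-\langle Tf\rangle_Q|\dd x,
\]
where $f$ has compact support, and, following \cite{NR},
\[
[\sigma]_{B(\Omega)}:=\sup_Q\frac{|Q|}{\sigma(Q)}\int_{Q^c}\Omega\Big(\frac{\ell(Q)}{|y-c_Q|}\Big)\frac{\sigma(y)}{|y-c_Q|^d}\dd y .
\]
The bound for $\|T\|_\sigma$ in \cite{NR} is the product $([1]_{B(\Omega)}+[\sigma]_{B(\Omega)})[\sigma]_{A_\infty}$. We replace it by a sum.

\begin{TheoremLetter}\label{thm:C}
We have $\|T\|_\sigma\lesssim_T[\sigma]_{A_\infty}+[\sigma]_{B(\Omega)}$. For the Riesz transforms and $\Omega(t)=t$,
\[
\sum_{j=1}^d\|R_j\|_\sigma\eqsim_d[\sigma]_{A_\infty}+[\sigma]_{B(\Omega)} .
\]
\end{TheoremLetter}

This is proved as Theorem~\ref{thm:cz}. For $d=1$ it is a two-sided quantitative form of \cite[Theorem~1]{MW}.

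\subsection*{Notation}
Functions are real-valued, and $L^\infty_c$ consists of the bounded ones with compact support. Cubes are half-open with sides parallel to the axes; $c_Q$ and $\ell(Q)$ are the center and side length of $Q$. We write $\langle f\rangle_Q$ for the mean, $\langle f\rangle_{r,Q}:=\langle|f|^r\rangle_Q^{1/r}$, and $M_rf:=\sup_Q\langle f\rangle_{r,Q}\ind_Q$, so that $M=M_1$. The symbol $\inf_Q$ denotes an essential infimum, and $c_d\ge1$ is a dimensional constant that may change between statements. Norms of $T$ are computed on $L^\infty_c$.

\section{Preliminaries}

\subsection{Dyadic analysis}
Let $\D(Q_0)$ be the set of dyadic subcubes of $Q_0$. A collection $\Sp\subseteq\D(Q_0)$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\Sp$, with $|E_Q|\ge\frac12|Q|$. With $\lambda:=2^{-d-2}$, define
\[
\osc_1(g;Q):=\inf_{c}\langle|g-c|\rangle_Q,\qquad
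\osc_0(g;Q):=\inf_c\inf\big\{t>0:|\{x\in Q:|g-c|>t\}|\le\lambda|Q|\big\}.
\]
Then $\osc_0\le\lambda^{-1}\osc_1$. We use Lerner's formula \cite{Le10} in the version of \cite[Theorem~2.3]{Hy}.

\begin{theorem}\label{thm:formula}
If $g$ is measurable on $Q_0$ and $m$ is a median of $g$ on $Q_0$, then there is a sparse $\Sp\subseteq\D(Q_0)$ such that $|g-m|\le2\sum_{Q\in\Sp}\osc_0(g;Q)\ind_Q$ a.e.\ on $Q_0$.
\end{theorem}

Let $S_0$ be the space of measurable $g$ with $|\{|g|>t\}|<\infty$ for all $t>0$. For such $g$, the medians tend to $0$ as $Q_0\uparrow\R^d$.

\subsection{Muckenhoupt weights}
A weight is a locally integrable function that is positive a.e. We set
\[
[\sigma]_{A_1}:=\Big\|\frac{M\sigma}\sigma\Big\|_\infty,\qquad
[v]_{A_p}:=\sup_Q\langle v\rangle_Q\langle v^{1-p'}\rangle_Q^{p-1},\qquad
[\sigma]_{A_\infty}:=\sup_Q\frac1{\sigma(Q)}\int_QM(\sigma\ind_Q),
\]
so that $1\le[\sigma]_{A_\infty}\le[\sigma]_{A_1}$. The sharp reverse H\"older inequality \cite{HP} states that
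\begin{equation}\label{eq:RH}
\langle\sigma\rangle_{\rho,Q}\le2\langle\sigma\rangle_Q\qquad\text{for }1\le\rho\le1+\frac1{\tau_d[\sigma]_{A_\infty}} .
\end{equation}
Splitting $f$ at $3Q$ and using Kolmogorov's inequality gives the Coifman--Rochberg estimate \cite{CR}: for $1<r<\infty$ and $0\ne f\in L^r$,
\begin{equation}\label{eq:CR}
\langle M_rf\rangle_Q\le\kappa_dr'\sup_{R\supseteq Q}\langle f\rangle_{r,R},\qquad\text{and hence}\qquad[M_rf]_{A_1}\le\kappa_dr' .
\end{equation}
Here $\tau_d,\kappa_d\ge1$ are dimensional constants.

\subsection{Weighted BMO estimates}
We call $T:L^\infty_c\to S_0$ \emph{sublinear} if $|Tf-Tg|\le|T(f-g)|$ and $T(af)=aTf$ for $a\ge0$. If one only knows that $|T(f+g)|\le|Tf|+|Tg|$ and $|T(af)|=|a||Tf|$, our results apply to $f\mapsto|Tf|$, whose oscillations are no larger.

For $i\in\{0,1\}$ let $M_i^\sharp g:=\sup_Q\osc_i(g;Q)\ind_Q$ and
\[
N_i(\sigma):=\sup_{Q,\ f\in L^\infty_c,\ |f|\le\sigma}\frac{\osc_i(Tf;Q)}{\inf_Q\sigma},\qquad
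\Phi_i(t):=\sup_{[\sigma]_{A_1}\le t}N_i(\sigma),\qquad
\Psi_i(t):=\inf_{s\ge t}\frac{\Phi_i(s)}s .
\]
Both $\Phi_i$ and $\Psi_i$ are nondecreasing on $[1,\infty)$. The introduction concerns $i=1$, and $M^\sharp_1$ is comparable to the usual sharp maximal operator $M^\sharp$. The case $i=0$ is a weaker hypothesis, and it includes the weak BMO hypothesis of \cite{NR}. By considering Lebesgue points, for $u\in L^1_{\mathrm{loc}}$ we have $M_i^\sharp g\le u$ a.e.\ if and only if $\osc_i(g;Q)\le\inf_Qu$ for all $Q$.

\begin{lemma}\label{lem:lsc}
If $g_n\to g$ in $L^2(Q)$ and $\osc_i(g_n;Q)\le a$ for all $n$, then $\osc_i(g;Q)\le a$.
\end{lemma}

\begin{proof}
This is clear for $i=1$. For $i=0$ and $a'>a$, pick $c_n$ with $|\{x\in Q:|g_n-c_n|>a'\}|\le\lambda|Q|$. The $c_n$ are bounded, so along a subsequence $c_n\to c$ and $g_n\to g$ a.e. Fatou's lemma gives $|\{x\in Q:|g-c|>a'\}|\le\lambda|Q|$.
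\end{proof}

\subsection{Banach function spaces}
As in \cite{NR}, a Banach function space $X$ over $\R^d$ has the ideal, saturation and Fatou properties, so that $\|f\|_X=\sup\{\int|fh|:\|h\|_{X'}\le1\}$. It is \emph{$p$-convex}, respectively \emph{$s$-concave}, if for all finite sequences
\[
\Big\|\Big(\sum_j|f_j|^p\Big)^{\frac1p}\Big\|_X\le C\Big(\sum_j\|f_j\|_X^p\Big)^{\frac1p},\quad\text{respectively}\quad
\Big(\sum_j\|f_j\|_X^s\Big)^{\frac1s}\le C\Big\|\Big(\sum_j|f_j|^s\Big)^{\frac1s}\Big\|_X .
\]
The following Fefferman--Stein inequalities are known; the first is due to Lerner \cite{Le04}.

\begin{proposition}\label{prop:FS}
For $g\in S_0$, $1<p<\infty$ and $v\in A_\infty$,
\[
\|g\|_X\le4\Mn{X'}\|M_0^\sharp g\|_X,\qquad\|g\|_{L^p(v)}\le4p[v]_{A_\infty}\|M_0^\sharp g\|_{L^p(v)} .
\]
\end{proposition}

\begin{proof}
For $h\ge0$, Theorem~\ref{thm:formula} gives $\int_{Q_0}|g-m|h\le4\int M_0^\sharp g\,Mh$. Let $Q_0\uparrow\R^d$ and use duality.

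Next, $\sum_{Q\in\Sp,\,Q\subseteq R}v(Q)\le2[v]_{A_\infty}v(R)$ for every $R\in\D(Q_0)$. Integrating over level sets, we get $\sum_{Q\in\Sp}v(Q)\inf_QF\le2[v]_{A_\infty}\int Fv$ for $F\ge0$. Hence $\int_{Q_0}|g-m|hv\le4[v]_{A_\infty}\int M_0^\sharp g\,(M_vh)\,v$, where $M_v$ is the $v$-weighted maximal operator over $\D(Q_0)$. Its norm on $L^{p'}(v)$ is at most $p$, and we conclude as before.
\end{proof}

\section{Extrapolation from weighted BMO}

\subsection{The pointwise characterization}

\begin{theorem}\label{thm:main}
Let $T$ be sublinear and let $i\in\{0,1\}$. Suppose that $N_i(\sigma)<\infty$ for every $\sigma\in A_1$. Then $\Phi_i(t)<\infty$ for all $t\ge1$, and the following hold for $f\in L^\infty_c$.
\begin{enumerate}[\upshape(a)]
\item $M_i^\sharp(Tf)\le2\Psi_i(2\kappa_dr')M_rf$ a.e., for all $1<r<\infty$.
\item If $M$ is bounded on $X$, then $\|M_i^\sharp(Tf)\|_X\le12\Mn{X}\Psi_i(2\Mn{X})\|f\|_X$.
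\end{enumerate}
Conversely, suppose that $\eta$ is nondecreasing and $M_i^\sharp(Tf)\le\eta(r')M_rf$ for all $f\in L^\infty_c$ and $1<r<\infty$. Then
\begin{equation}\label{eq:converse}
N_i(\sigma)\le2[\sigma]_{A_1}\,\eta(2\tau_d[\sigma]_{A_\infty}).
\end{equation}
\end{theorem}

Together with Proposition~\ref{prop:FS}, this gives \eqref{eq:ptw} and \eqref{eq:general}. We first prove two lemmas under the hypothesis of the theorem, dropping the index $i$. The first is a gliding hump argument.

\begin{lemma}\label{lem:hump}
For each $1<r<\infty$ there is a $C_r$ such that $\osc(Tf;Q)\le C_r\langle M_rf\rangle_Q$ for all $f\in L^\infty_c$ and all $Q$. Consequently, $\Phi$ is finite and $\|Tf\|_{L^2}\lesssim_T\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $U:=[0,1)^d$, $u_0(x):=(1+|x|)^{-d/r}$ and $\nu(f):=\sup_{R\supseteq U}\langle f\rangle_{r,R}$. If $f\in L^\infty_c$ and $\nu(f)=1$, then
\begin{equation}\label{eq:three}
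u_0\le2^dM_rf,\qquad M_rf\le C(f)u_0,\qquad\langle M_rf\rangle_Q\le C(Q),
\end{equation}
with $C(Q)$ independent of $f$. The first inequality holds because any $R\supseteq U$ lies in a cube that contains $x$ and has side length at most $2(1+|x|)\ell(R)$. The second holds because $f\in L^\infty_c$. The third follows from \eqref{eq:CR}, applied to a cube containing $Q\cup U$.

Suppose that there is no $C_r$. We choose numbers $c_n$, functions $f_n$ and cubes $Q_n$, $n\ge1$, inductively. First take $0<c_n\le2^{-n}$ with $c_nC(Q_m)\le2^{-n}\langle u_0\rangle_{Q_m}$ for all $m<n$. Put $B_n:=1+\sum_{m<n}c_mC(f_m)$. Then take $f_n$ and $Q_n$ with $\nu(f_n)=1$ and
\[
c_n\osc(Tf_n;Q_n)>nB_n\langle M_rf_n\rangle_{Q_n}.
\]
The function $\sigma:=\sum_nc_nM_rf_n$ is locally integrable by \eqref{eq:three}, and it is in $A_1$ by \eqref{eq:CR}. Estimating the terms with $m<n$, $m>n$ and $m=n$ separately, we find
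\[
\langle\sigma\rangle_{Q_n}\le B_n\langle u_0\rangle_{Q_n}+\langle M_rf_n\rangle_{Q_n}\le(2^d+1)B_n\langle M_rf_n\rangle_{Q_n}.
\]
As $|c_nf_n|\le\sigma$, it follows that $N(\sigma)\ge n/(2^d+1)$ for every $n$, a contradiction.

If $[\sigma]_{A_1}\le t$ and $r=1+1/(\tau_dt)$, then $M_r\sigma\le2t\sigma$ by \eqref{eq:RH}. Hence $\Phi(t)\le2C_rt^2$. Finally, $M^\sharp_i(Tf)\le C_{3/2}M(M_{3/2}f)$, so Proposition~\ref{prop:FS} gives the $L^2$ bound.
\end{proof}

The second lemma is the source of the gain.

\begin{lemma}\label{lem:hole}
Let $f\in L^\infty_c$ and $u\in A_1$ satisfy $Mf\le u$. Then for all $t>[u]_{A_1}$
\[
M_i^\sharp(Tf)\le\frac{\Phi(t)}{t-[u]_{A_1}}\,u\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Put $K:=t-[u]_{A_1}$. Fix a cube $Q$ and a number $a>\inf_Qu$. Choose sets $E_n\subseteq\{x\in Q:u(x)<a\}$ with $0<|E_n|\to0$, and let
\[
f_n:=f\ind_{\R^d\setminus E_n},\qquad\sigma_n:=|f_n|+\frac uK .
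\]
Then
\[
M\sigma_n\le Mf+\frac{[u]_{A_1}}Ku\le\frac tKu\le t\sigma_n,
\]
so $[\sigma_n]_{A_1}\le t$. On $E_n$ we have $\sigma_n<a/K$. Since $|f_n|\le\sigma_n$, we obtain $\osc(Tf_n;Q)\le\Phi(t)a/K$. By sublinearity and Lemma~\ref{lem:hump}, $\|Tf-Tf_n\|_{L^2}\le\|T(f\ind_{E_n})\|_{L^2}\to0$. Lemma~\ref{lem:lsc} now gives $\osc(Tf;Q)\le\Phi(t)a/K$, and we let $a\downarrow\inf_Qu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f\neq0$. For (a), apply Lemma~\ref{lem:hole} with $u=M_rf$. If $t\ge2\kappa_dr'$, then $t-[u]_{A_1}\ge t/2$ by \eqref{eq:CR}. Take the infimum over such $t$.

For (b), write $A:=\Mn{X}$ and use the Rubio de Francia series $u:=\sum_{k\ge0}(\frac32A)^{-k}M^{k+1}f$. It satisfies $Mf\le u$, $[u]_{A_1}\le\frac32A$ and $\|u\|_X\le3A\|f\|_X$. If $t\ge2A$, then $t-[u]_{A_1}\ge t/4$. Hence $M_i^\sharp(Tf)\le4\Psi(2A)u$.

For \eqref{eq:converse}, let $|f|\le\sigma$ and $r=1+1/(\tau_d[\sigma]_{A_\infty})$. Then $r'\le2\tau_d[\sigma]_{A_\infty}$, and $M_rf\le2M\sigma\le2[\sigma]_{A_1}\sigma$ by \eqref{eq:RH}.
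\end{proof}

\begin{remark}\label{rem:linear}
By (a) and \eqref{eq:converse}, every endpoint bound improves itself to the mixed bound $N_i(\sigma)\le4[\sigma]_{A_1}\Psi_i(c_d[\sigma]_{A_\infty})$. Also, $M_rf\le\|f\|_\infty^{1/r'}(Mf)^{1/r}$, so we may let $r\downarrow1$ in (a) when $\Psi_i$ is bounded. Thus
\[
\Phi_i(t)=O(t)\quad\Longleftrightarrow\quad\Psi_i\text{ is bounded}\quad\Longleftrightarrow\quad M_i^\sharp(Tf)\lesssim Mf .
\]
\end{remark}

\begin{remark}
In \cite{NR} the hypothesis is imposed on all compactly supported $f$ that are dominated by an $A_1$ weight, and the conclusion is stated for compactly supported $f\in X$. In that setting \eqref{eq:general} and \eqref{eq:ri} also hold for such $f$. Indeed, $f$ has an $A_1$ majorant, so $f\in L^q$ for some $q>1$. Testing on $\sigma=M_rg$ with $1<r<q$ shows that $\|Tg\|_{L^q}\lesssim\|g\|_{L^q}$ for compactly supported $g$. Hence $T(f\ind_{\{|f|\le n\}})\to Tf$ in $L^q$, and the Fatou property applies.
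\end{remark}

\subsection{Rearrangement invariant spaces}
Let $f^*$ be the nonincreasing rearrangement of $f$, and put
\[
Pg(t):=\frac1t\int_0^tg(s)\dd s,\qquad P'g(t):=\int_t^\infty g(s)\frac{\mathrm ds}s,\qquad f^{**}:=Pf^* .
\]
For a rearrangement invariant space $X$, let $\overline X$ be its representation on $(0,\infty)$. We use three facts from \cite[Chapters~2, 3 and~5]{BS}:
\begin{itemize}
\item if $g^{**}\le h^{**}$, then $\|g\|_X\le\|h\|_X$;
\item $(Mf)^*\eqsim_df^{**}$;
\item $g^{**}-g^*\lesssim_d(M^\sharp_1g)^*$.
\end{itemize}
For $g\in L^2$ we have $g^{**}=P'(g^{**}-g^*)$, so the last fact yields
\begin{equation}\label{eq:BS}
g^{**}\lesssim_dP'\big((M^\sharp_1g)^*\big).
\end{equation}

For $\alpha\ge1$, define $S_\alpha g(t):=\int_0^\infty K_\alpha(t,s)g(s)\dd s$, where
\[
K_\alpha(t,s):=\frac{\alpha-1}t\log^{\alpha-2}\frac{et}s\quad\text{if }s<t,\qquad K_\alpha(t,s):=\frac1s\quad\text{if }s\ge t .
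\]
This operator maps nonnegative nonincreasing functions to nonincreasing functions, and
\begin{equation}\label{eq:kernel}
\int_0^bK_\alpha(t,s)\dd t=\log^{\alpha-1}\frac{eb}s\quad\text{if }s\le b,\qquad\int_0^bK_\alpha(t,s)\dd t=\frac bs\quad\text{if }s>b .
\end{equation}

\begin{theorem}\label{thm:ri}
Let $X$ and $Y$ be rearrangement invariant Banach function spaces.
\begin{enumerate}[\upshape(a)]
\item If $N_1(\sigma)<\infty$ for all $\sigma\in A_1$, then \eqref{eq:ri} holds with $\Psi=\Psi_1$. This remains true when $M$ is unbounded on $X$, with $\Psi_1(\infty):=\sup\Psi_1$.
\item Let $\alpha\ge1$, and let $\mathcal T_\alpha$ be the class of sublinear $T$ with $\Phi_1(t)\le t^\alpha$ for all $t\ge1$. Then
\[
\sup_{T\in\mathcal T_\alpha}\|T\|_{X\to Y}\eqsim_{d,\alpha}\sup_{\|f\|_X\le1}\|S_\alpha f^*\|_{\overline Y}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow the scheme of Yano's extrapolation theorem \cite{Ya}. Put $c:=2\kappa_d$, $\Psi:=\Psi_1$, and
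\[
k(s):=\inf_{1<r\le2}\Psi(cr')s^{-1/r'}\quad(0<s\le1),\qquad k(s):=\frac{\Psi(2c)}s\quad(s>1).
\]
Then $k$ is nonincreasing and $k(1)=\Psi(2c)$. Let $W(x):=\int_0^xk$.

Suppose first that $|f|\le\ind_E$, where $|E|=\tau$. Then $(M_rf)^*(s)\lesssim_d\min\{1,\tau/s\}^{1/r}$. Put $x:=\tau/t$, and combine \eqref{eq:BS} with Theorem~\ref{thm:main}(a). If $x\le1$, we get $(Tf)^{**}(t)\lesssim_d\Psi(cr')x^{1/r}$ for all $1<r\le2$, and so $(Tf)^{**}(t)\lesssim_dxk(x)$. If $x>1$, the choice $r=2$ gives $(Tf)^{**}(t)\lesssim_d\Psi(2c)(1+\log x)$. In both cases $(Tf)^{**}(t)\lesssim_dW(\tau/t)$.

A general $f\in L^\infty_c$ is the sum, in $L^2$, of the functions $f_j:=\sgn(f)\min\{(|f|-2^j)_+,2^j\}$, $j\in\mathbb Z$. By Lemma~\ref{lem:hump}, $|Tf|\le\sum_j|Tf_j|$. With $m(y):=|\{|f|>y\}|$ we obtain
\begin{equation}\label{eq:yano}
\begin{split}
(Tf)^{**}(t)&\lesssim_d\sum_j2^jW\Big(\frac{m(2^j)}t\Big)\le2\int_0^\infty W\Big(\frac{m(y)}t\Big)\dd y\\
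&=2\int_0^1f^*(ts)k(s)\dd s+2\Psi(2c)P'f^*(t).
\end{split}
\end{equation}

For (a), note that $P^{n+1}g(t)=\frac1{n!}\int_0^1g(ts)\log^n\frac1s\dd s$ and that $P'f^*\le PP'f^*$. Expanding $s^{-1/r'}$ in powers of $\log\frac1s$, we see that $(Tf)^{**}\lesssim_dPh$ for every $1<r\le2$, where $h$ is the nonincreasing function
\[
h:=\Psi(cr')\sum_{n\ge0}(r')^{-n}P^nf^*+\Psi(2c)P'f^* .
\]
On nonincreasing functions in $\overline X$, the norm of $P$ is at most $C_d\Mn{X}$ for some $C_d\ge1$. For $r'=2C_d\Mn{X}$ the series therefore has norm at most $2\|f\|_X$. Since $\int(P'f^*)g^*=\int f^*Pg^*$, duality gives $\|P'f^*\|_{\overline X}\lesssim_d\Mn{X'}\|f\|_X$. This proves \eqref{eq:ri}. If $M$ is unbounded on $X$, use $k\le\Psi(\infty)$ on $(0,1]$ and replace the first term of $h$ by $\Psi(\infty)f^*$.

For (b), let $T\in\mathcal T_\alpha$. The choice $r'=2\log(e/s)$ gives $k(s)\lesssim_{d,\alpha}\log^{\alpha-1}(e/s)$ on $(0,1]$. By \eqref{eq:kernel} and \eqref{eq:yano}, $(Tf)^{**}\lesssim_{d,\alpha}PS_\alpha f^*$. This is the upper bound.

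For the lower bound, let $V(x):=|B(0,|x|)|$ and
\[
Tf(x):=\int_{\R^d}K_\alpha(V(x),V(y))f(y)\dd y .
\]
For $f\in L^\infty_c$ the function $Tf$ vanishes at infinity, and $T(g\circ V)=(S_\alpha g)\circ V$. As $V$ is measure preserving, by the Fatou property it suffices to show that $\Phi_1(t)\lesssim_{d,\alpha}t^\alpha$ for this $T$.

Fix $Q$. Let $B$ be the smallest closed ball centered at $0$ that contains $Q$, and let $b:=|B|$. The function $T(f\ind_{B^c})$ is constant on $B$. By H\"older's inequality,
\[
I:=\frac1b\int_B|f(y)|\log^{\alpha-1}\frac{eb}{V(y)}\dd y\lesssim_{d,\alpha}(r')^{\alpha-1}\inf_QM_rf .
\]
If $\dist(0,Q)\le\diam Q$, then $b\lesssim_d|Q|$, and $\int_B|T(f\ind_B)|\le bI$ by \eqref{eq:kernel}. Otherwise $V\ge2^{-d}b$ on $Q$, and so $|T(f\ind_B)|\lesssim_{d,\alpha}I$ on $Q$. In both cases $\osc_1(Tf;Q)\lesssim_{d,\alpha}I$, and \eqref{eq:converse} finishes the proof.
\end{proof}

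\subsection{Weak-type extrapolation}

\begin{theorem}\label{thm:weak}
Let $X$ be $s$-concave for some $s<\infty$, and suppose that $M:X\to X_\wk$ is bounded. Let $T$ be sublinear with $N_0(\sigma)<\infty$ for all $\sigma\in A_1$.
\begin{enumerate}[\upshape(a)]
\item If $X$ is $p$-convex for some $p>1$, then $\|Tf\|_{X_\wk}\lesssim_{T,X}\|f\|_{X_\wk}$ for all $f\in L^\infty_c$.
\item If $\Phi_0(t)=O(t)$, then $\|Tf\|_{X_\wk}\lesssim_{T,X}\|f\|_X$ for all $f\in L^\infty_c$.
\end{enumerate}
\end{theorem}

The operator $T=M$ has $N_1(\sigma)\le[\sigma]_{A_1}^2$. So the assumption on $M$ is necessary, and Theorem~\ref{thm:B} follows. Part (b) includes $X=L^1(v)$ with $v\in A_1$, where extrapolation from the upper endpoint reaches the lower one. It applies to all Calder\'on--Zygmund operators, by \eqref{eq:JT} below. In (a), concavity cannot be dropped (take $L^\infty$ and the Hilbert transform), and neither can convexity (take $L^1$ and $M\circ M$).

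In the next two lemmas we assume that $A:=\|M\|_{X\to X_\wk}<\infty$, and we write $\mu(E):=\|\ind_E\|_X$. This set function is countably subadditive by the Fatou property. It is finite on cubes by saturation and the weak-type bound.

The first lemma is a weak-type counterpart of \cite[Theorem~1.3]{Le26}. The idea of using concavity to obtain geometric decay comes from \cite[Lemma~5.5]{Di} and from the pruning lemma of \cite{Le26}.

\begin{lemma}\label{lem:concave}
If $X$ is $s$-concave, then $\|g\|_{X_\wk}\lesssim_X\|M_0^\sharp g\|_{X_\wk}$ for all $g\in S_0$.
\end{lemma}

\begin{proof}
Let $\Sp'\subseteq\D(Q_0)$ be sparse, and put $H_k:=\{\sum_{Q\in\Sp'}\ind_Q>4k\}$ for $k\ge0$. Then $H_k$ is the disjoint union of the cubes $Q\in\Sp'$ that have exactly $4k$ strict ancestors in $\Sp'$. For such a cube,
\[
5|Q\cap H_{k+1}|\le\sum_{R\in\Sp',\,R\subseteq Q}|R|\le2|Q| .
\]
Thus $M\ind_{H_k\setminus H_{k+1}}>\frac12$ on $H_k$, and so $\mu(H_k)\le2A\mu(H_k\setminus H_{k+1})$. By concavity there is a $B=B(X)>1$ such that
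\[
y_k:=\sum_{j\ge k}\mu(H_j)^s\le B\mu(H_k)^s=B(y_k-y_{k+1}).
\]
Hence $y_{k+1}\le(1-1/B)y_k$, and there are $C=C(X)$ and an integer $L=L(X)\ge1$ with
\begin{equation}\label{eq:decay}
\mu(H_{Lj})\le C4^{-j}\mu(H_0),\qquad j\ge0 .
\end{equation}

Now let $F:=M_0^\sharp g$ satisfy $\|F\|_{X_\wk}\le1$, and fix $t>0$. Take $\Sp$ from Theorem~\ref{thm:formula}, and for $j\ge0$ put
\[
\Sp_j:=\{Q\in\Sp:2^{-j-1}t<\osc_0(g;Q)\le2^{-j}t\},\qquad G_j:=\Big\{\sum_{Q\in\Sp_j}\ind_Q>4Lj\Big\}.
\]
The cubes of $\Sp_j$ lie in $\{F>2^{-j-1}t\}$, so \eqref{eq:decay} gives $\mu(G_j)\le2C2^{-j}/t$. The cubes with $\osc_0(g;Q)>t$ lie in $\{F>t\}$. At almost every point of $Q_0$ outside $\{F>t\}\cup\bigcup_jG_j$ we therefore have
\[
|g-m|\le2\sum_{j\ge0}2^{-j}t\cdot4Lj=16Lt .
\]
For large $Q_0$ we have $|m|\le Lt$, and then $\mu(Q_0\cap\{|g|>17Lt\})\le(1+4C)/t$. Let $Q_0\uparrow\R^d$.
\end{proof}

The second lemma is a self-improvement of the weak-type bound. For the strong-type bound, the corresponding result is in \cite{LO}.

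\begin{lemma}\label{lem:convex}
If $X$ is $p$-convex for some $p>1$, then $M_r:X_\wk\to X_\wk$ is bounded for some $r>1$.
\end{lemma}

\begin{proof}
We first show that there is a $0<\beta<1$ such that for all measurable $G$
\begin{equation}\label{eq:halo}
\mu(\{M\ind_G>\gamma\})\lesssim_X\gamma^{-\beta}\mu(G),\qquad0<\gamma<1 .
\end{equation}
By the Fatou property we may take $G$ bounded. Since $M$ is dominated by finitely many dyadic maximal operators $M^\D$, it suffices to treat one of them. For $j\ge1$ let
\[
H_j:=\{M^\D\ind_G>2^{-j}\},\qquad x_j:=2^{-j}\mu(H_j).
\]
The set $H_j$ contains $G$ up to a null set. It is the disjoint union of the maximal dyadic cubes $R$ with $\langle\ind_G\rangle_R>2^{-j}$, and these satisfy $\langle\ind_G\rangle_R\le2^{d-j}$. Let $Q$ be such a cube for $H_k$, and let $j\le k$. The cubes of $H_j$ that meet $Q$ are contained in $Q$, so
\[
2^{-k}|Q|<|G\cap Q|\le2^{d-j}|H_j\cap Q| .
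\]
For a nonempty set $J\subseteq\{1,\dots,k\}$, the function $h:=\sum_{j\in J}2^{k-j}\ind_{H_j}$ therefore satisfies $Mh>2^{-d}\#J$ on $H_k$. Moreover, $h\le2\max_{j\in J}2^{k-j}\ind_{H_j}$. The weak-type bound and convexity give
\[
(\#J)\,x_k\le B\Big(\sum_{j\in J}x_j^p\Big)^{1/p},\qquad B=B(X).
\]
Taking $J=\{m\}$ shows that $x_k\le Bx_m$ for $k\ge m$. Taking $J=\{m+1,\dots,m+n\}$ and $k=m+n$ then shows that $x_{m+n}\le B^2n^{-1/p'}x_m$. Fix $n\ge2$ with $B^2n^{-1/p'}\le\frac12$. Since $x_1\le A\mu(G)$, we get $x_k\lesssim_X2^{-k/n}\mu(G)$. This is \eqref{eq:halo} with $\beta=1-1/n$.

Fix $1<r<\rho<1/\beta$. Let $\|f\|_{X_\wk}\le1$, $t>0$, and $G_j:=\{|f|>2^jt\}$ for $j\ge0$. Then $|f|^r\le t^r(1+\sum_j2^{(j+1)r}\ind_{G_j})$. As $r<\rho$, it follows that $M_rf\le C_{r,\rho}t$ outside the set $Z:=\bigcup_j\{M\ind_{G_j}>2^{-(j+1)\rho}\}$. By \eqref{eq:halo},
\[
\mu(Z)\lesssim_X\sum_{j\ge0}2^{j\rho\beta}\,\frac{2^{-j}}t\lesssim_X\frac1t .\qedhere
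\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:concave}, it is enough to bound $\|M_0^\sharp(Tf)\|_{X_\wk}$. For (a), use Theorem~\ref{thm:main}(a) with the exponent $r$ from Lemma~\ref{lem:convex}. For (b), use Remark~\ref{rem:linear}.
\end{proof}

\subsection{Weighted Lebesgue spaces}

\begin{corollary}\label{cor:weighted}
Suppose that $N_0(\sigma)<\infty$ for all $\sigma\in A_1$. For $1<p<\infty$, $v\in A_p$ and $v':=v^{1-p'}$,
\[
\|T\|_{L^p(v)\to L^p(v)}\lesssim_{d,p}[v]_{A_\infty}\big([v]_{A_p}[v']_{A_\infty}\big)^{1/p}\,\Psi_0\big(c_dp'[v']_{A_\infty}\big).
\]
\end{corollary}

\begin{proof}
We estimate $M_r$ by the method of \cite{HPR}. Let $\rho:=1+1/(\tau_d[v']_{A_\infty})$ and $q:=1+(p-1)/\rho$. Then $[v]_{A_q}\le2^{p-1}[v]_{A_p}$ by \eqref{eq:RH}. Recall from \cite{Bu} that $v(\{Mh>t\})\lesssim_{d,p}[v]_{A_q}t^{-q}\int|h|^qv$. Interpolating with $L^\infty$, we get for $q_1:=(p+q)/2$
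\[
\int(Mh)^{q_1}v\lesssim_{d,p}\frac{[v]_{A_p}}{p-q}\int|h|^{q_1}v .
\]
Here $p-q=(p-1)/\rho'$. So for $r:=p/q_1$ we have $r'=2p'\rho'$ and $\|M_r\|_{L^p(v)\to L^p(v)}^p\lesssim_{d,p}[v]_{A_p}[v']_{A_\infty}$. Now apply Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:FS}.
\end{proof}

Let $\Phi_0(t)\le t^\alpha$. For $v(x)=|x|^{\varepsilon-d}$, the corollary replaces the factor $\Mn{L^p(v)}^\alpha\eqsim\varepsilon^{-\alpha/p}$ of \cite{CPR,NR} by $\varepsilon^{-1/p}$. In terms of $[v]_{A_p}$ alone it gives the exponent $1+\frac\alpha{p-1}$, as in \cite{CPR}. It was observed in \cite{LOR} that this does not recover the sharp bound for Calder\'on--Zygmund operators. The next result shows that no argument from \eqref{eq:hyp} alone can give a smaller exponent.

\begin{proposition}\label{prop:sharp}
Let $d=1$, $1<p<\infty$ and $\alpha\ge1$. For every large integer $n$ there are a linear operator $T$ and a weight $v$ such that
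\[
\Phi_1(t)\lesssim_\alpha t^\alpha,\qquad[v]_{A_p}\lesssim_pn^{p-1},\qquad\|T\|_{L^p(v)\to L^p(v)}\gtrsim_pn^{\alpha+p-1}.
\]
In particular, $\|T\|_{X\to X}\gtrsim_{p,\alpha}\Mn{X'}\Mn{X}^\alpha$ for $X=L^p(v)$.
\end{proposition}

\begin{proof}
Let $n\ge8$ be so large that $\delta:=n^{1-p}\le\frac12$. For $1\le k\le n$ let $J_k:=[2^{-k},2^{1-k})$ and $y_k(x):=2^k|x-c_{J_k}|$. With $\rho:=(2e)^{-n}$, define
\begin{gather*}
b:=\sum_{k=1}^n2^k\log^+\frac1{ny_k},\qquad Tf:=n^{\alpha-1}\Big(\int_0^\rho f\Big)\,b,\\
v_1:=1+\delta\sum_{k=1}^ny_k^{\delta-1}\ind_{J_k},\qquad v(x):=|x|^{(1-\frac1n)(p-1)}v_1(x).
\end{gather*}

\emph{The endpoint bound.} Put $R(x):=\max\{|x|,2^{-n}\}$. Let $I\ni x$ be an interval that meets the support of the $k$th term of $b$. If $|I|\le2^{-k-2}$, then $I\subseteq J_k$ and $\osc_1(b;I)\lesssim2^k\lesssim1/R(x)$. Otherwise $R(x)\le9|I|$, and $\osc_1(b;I)\le\|b\|_{L^1}/|I|=2/|I|$. Thus $M_1^\sharp b\lesssim1/R$. By H\"older's inequality, $|\int_0^\rho f|\le\rho^{1/r'}(2R)^{1/r}M_rf$. Hence
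\[
M_1^\sharp(Tf)\lesssim n^{\alpha-1}e^{-n/r'}M_rf\lesssim_\alpha(r')^{\alpha-1}M_rf,
\]
and \eqref{eq:converse} gives $\Phi_1(t)\lesssim_\alpha t^\alpha$.

\emph{The weight.} We have $v_1\ge1$ and $\langle v_1\rangle_{J_k}\le3$. If $|I|\ge\frac18\dist(0,I)$, it follows that
\[
\langle v\rangle_I\lesssim_p|I|^{(1-\frac1n)(p-1)},\qquad\langle v^{1-p'}\rangle_I\lesssim n|I|^{\frac1n-1}.
\]
On the remaining intervals $|x|$ is comparable to a constant. Either such an $I$ lies in some $J_k$, and then $\langle v_1\rangle_I\lesssim\delta^{-1}\inf_Iv_1$, or $v_1\le3$ on $I$. So $[v]_{A_p}\lesssim_pn^{p-1}$.

\emph{The norm.} We have $\int_0^\rho v^{1-p'}=n/(2e)$ and
\[
\int b^pv\ge n\int_0^{1/n}\log^p\Big(\frac1{ny}\Big)\,\delta y^{\delta-1}\dd y=n^{1-\delta}\,\Gamma(p+1)\,\delta^{-p}\gtrsim_pn\delta^{-p}.
\]
Therefore $\|T\|_{L^p(v)\to L^p(v)}\gtrsim_pn^{\alpha-1}n^{1/p'}n^{1/p}\delta^{-1}=n^{\alpha+p-1}$. The last assertion follows from Buckley's bounds \cite{Bu}, which give $\Mn{X}\lesssim_pn$ and $\Mn{X'}\lesssim_pn^{p-1}$.
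\end{proof}

\section{The weighted BMO norm of singular integrals}

We work in the setting of \cite[Section~4.2]{NR}. Thus $T$ is linear, $A:=\|T\|_{L^1\to L^{1,\infty}}<\infty$, and $Tf(x)=\int K(x,y)f(y)\dd y$ off the support of $f$, for compactly supported $f\in L^1$. The kernel satisfies
\[
|K(x,y)-K(z,y)|\le\Omega\Big(\frac{|x-z|}{|x-y|}\Big)\frac1{|x-y|^d}\qquad\text{if }|x-y|>2|x-z|,
\]
where $\Omega$ is increasing and subadditive, $\Omega(0)=0$, and $\|\Omega\|_{\mathrm{Dini}}:=\int_0^1\Omega(t)\frac{\mathrm dt}t<\infty$. For such operators we have the standard estimate \cite{JT}
\begin{equation}\label{eq:JT}
\osc_0(Tg;R)\lesssim_d(A+\|\Omega\|_{\mathrm{Dini}})\inf_RMg .
\end{equation}
It follows by splitting $g$ at a fixed dilate of $R$, and using the weak-type bound for the near part and the smoothness for the far part. By Theorem~\ref{thm:formula}, it implies
\begin{equation}\label{eq:local}
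\osc_1(Tg;Q)\lesssim_d(A+\|\Omega\|_{\mathrm{Dini}})\langle Mg\rangle_Q .
\end{equation}

\begin{theorem}\label{thm:cz}
For every weight $\sigma$,
\[
\|T\|_\sigma\lesssim_d(A+\|\Omega\|_{\mathrm{Dini}})[\sigma]_{A_\infty}+[\sigma]_{B(\Omega)} .
\]
For $\Omega(t)=t$ we also have $[\sigma]_{A_\infty}+[\sigma]_{B(\Omega)}\lesssim_d\sum_{j=1}^d\|R_j\|_\sigma$.
\end{theorem}

\begin{proof}
Both parts use a Whitney decomposition of a fixed cube $Q$. Let $\mathcal B$ consist of the cubes in $\D(Q)$ whose closure meets $\partial Q$, and let $\mathcal W$ consist of the maximal cubes of $\D(Q)\setminus\mathcal B$. The cubes $W\in\mathcal W$ partition $Q$ up to a null set, and $\ell(W)\le\dist(W,Q^c)\le2\ell(W)$. In particular, the cubes $2W$ lie in $Q$ and have bounded overlap.

Every $R\in\mathcal B$ has a grandchild that does not touch $\partial R$. So we can pick $W_R\in\mathcal W$ with $W_R\subsetneq R$ and $\ell(W_R)\ge\ell(R)/4$. Each $W$ is picked at most twice.

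\emph{The upper bound.} Let $|f|\le\sigma$. By \eqref{eq:local},
\[
|Q|\osc_1(T(f\ind_Q);Q)\lesssim_d(A+\|\Omega\|_{\mathrm{Dini}})[\sigma]_{A_\infty}\sigma(Q).
\]
It remains to treat $g:=f\ind_{Q^c}$. For $R\in\D(Q)$ put
\[
\theta(R):=\int_{Q^c}\Omega\Big(\frac{\ell(R)}{|y-c_R|}\Big)\frac{\sigma(y)}{|y-c_R|^d}\dd y .
\]
Since $Q^c\subseteq R^c$, we have $|R|\theta(R)\le[\sigma]_{B(\Omega)}\sigma(R)$.

Suppose that a segment $[x,z]$ lies in the parent of $R$ and has distance at least $\ell(R)/2$ from $Q^c$. Then $|y-\xi|\eqsim_d|y-c_R|$ for all $\xi\in[x,z]$ and $y\in Q^c$. Cut the segment into $O_d(1)$ pieces shorter than $\ell(R)/4$. The smoothness of $K$ and the subadditivity of $\Omega$ give
\[
|Tg(x)-Tg(z)|\lesssim_d\theta(R).
\]
Join $x\in W\in\mathcal W$ to $c_W$, and then join $c_W$ to $c_Q$ through the centers of the successive ancestors of $W$. The function $\dist(\cdot,Q^c)$ is concave on $Q$, so the last estimate applies to each of these segments. Therefore
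\[
\int_Q|Tg-Tg(c_Q)|\dd x\lesssim_d\sum_{R\in\mathcal B\cup\mathcal W}|R|\theta(R).
\]
For $R\in\mathcal B$ and $y\in Q^c$ we have $|y-c_R|\eqsim_d|y-c_{W_R}|$, so $|R|\theta(R)\lesssim_d|W_R|\theta(W_R)$. The sum is thus at most a dimensional multiple of $\sum_{W\in\mathcal W}|W|\theta(W)\le[\sigma]_{B(\Omega)}\sigma(Q)$.

\emph{The lower bound.} Let $\Omega(t)=t$, and suppose that $N:=\sum_j\|R_j\|_\sigma$ is finite. If $b$ is supported in $Q$, has mean zero and satisfies $|b|\le1$, then duality gives $\int|R_jb|\sigma\le\|R_j\|_\sigma\,\sigma(Q)$. Fix a nonzero smooth $\varphi\ge0$ supported in $[-\frac14,\frac14]^d$. Let $\varphi_Q(x):=\varphi((x-c_Q)/\ell(Q))$ and $b_j:=\ell(Q)\partial_j\varphi_Q$. For $y\notin Q$,
\[
\Big|\sum_jR_jb_j(y)\Big|=\ell(Q)\,|(-\Delta)^{1/2}\varphi_Q(y)|\eqsim_d\ell(Q)\int\frac{\varphi_Q(x)}{|x-y|^{d+1}}\dd x\gtrsim_d\frac{\ell(Q)^{d+1}}{|y-c_Q|^{d+1}} .
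\]
Hence $[\sigma]_{B(\Omega)}\lesssim_dN$. Comparing two adjacent congruent cubes shows that $[\sigma]_{B(\Omega)}\gtrsim_d1$. It follows that $N\gtrsim_d1$, and that $\sigma(R)\lesssim_dN\sigma(W_R)$ for $R\in\mathcal B$.

Next we claim that
\begin{equation}\label{eq:stein}
\int_WM(\sigma\ind_W)\lesssim_dN\sigma(2W).
\end{equation}
This is a local form of Stein's converse to the $L\log L$ theorem \cite{St}. Let $h$ be bounded with $0\le h\le\sigma\ind_W$, and put $a:=h-\langle h\rangle_W\ind_W$. As $h\ge0$, the function $Mh$ is dominated by the radial Poisson maximal function of $h$. That in turn is at most $\langle h\rangle_W$ plus the radial Poisson maximal function of $a$. The equivalence of the maximal and Riesz transform norms of $H^1$ \cite{FS} gives
\[
\int_WMh\lesssim_d\|h\|_{L^1}+\sum_j\|R_ja\|_{L^1}.
\]
By cancellation, the integral of $|R_ja|$ outside $2W$ is $\lesssim_d\|h\|_{L^1}$. By $L^2$ boundedness, so is the integral of $\langle h\rangle_W|R_j\ind_W|$ over $2W$. Finally, $R_j\ind_{2W}$ is bounded on $W$ by a dimensional constant, so
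\[
\int_{2W}|R_jh|\le N\sigma(2W)+\Big|\int hR_j\ind_{2W}\Big|\lesssim_dN\sigma(2W).
\]
Letting $h\uparrow\sigma\ind_W$ proves \eqref{eq:stein}.

Let $M^{\D(Q)}$ be the maximal operator over $\D(Q)$. The integrals over $Q$ of $M(\sigma\ind_Q)$ and $M^{\D(Q)}\sigma$ are comparable, since both are comparable to the same $L\log L$ norm \cite{St}. A cube of $\D(Q)$ that meets $W\in\mathcal W$ is either contained in $W$ or belongs to $\mathcal B$. Therefore
\begin{align*}
\int_QM^{\D(Q)}\sigma&\le\sum_{W\in\mathcal W}\int_WM(\sigma\ind_W)+\sum_{R\in\mathcal B}\sigma(R)\\
&\lesssim_dN\sum_{W\in\mathcal W}\sigma(2W)+N\sum_{R\in\mathcal B}\sigma(W_R)\lesssim_dN\sigma(Q).
\end{align*}
Thus $[\sigma]_{A_\infty}\lesssim_dN$.
\end{proof}

\begin{remark}
For $\sigma(x)=|x|^{\varepsilon-d}$ and $\Omega(t)=t$, both characteristics are of order $\varepsilon^{-1}$. The norm of the Riesz transforms is then of order $\varepsilon^{-1}$, while the product bound gives $\varepsilon^{-2}$. For $\sigma\in A_1$, the estimates \eqref{eq:local} and \eqref{eq:CR} yield the classical inequality $M_1^\sharp(Tf)\lesssim_Tr'M_rf$. By \eqref{eq:converse} we get $N_1(\sigma)\lesssim_T[\sigma]_{A_1}[\sigma]_{A_\infty}$, which saves a factor $[\sigma]_{A_1}$ in the second estimate of \cite[Theorem~B]{NR}.
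\end{remark}

\end{document}
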